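\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\GL}{{\rm GL}^+(d)}
\newcommand{\Om}{\varOmega}
\newcommand{\Ga}{\varGamma}
\newcommand{\vr}{\varrho}
\newcommand{\eps}{\varepsilon}
\newcommand{\vv}{{\bm v}}
\newcommand{\uu}{{\bm u}}
\newcommand{\zz}{{\bm z}}
\newcommand{\ee}{{\bm e}}
\newcommand{\nn}{{\bm n}}
\newcommand{\xx}{{\bm x}}
\newcommand{\yy}{{\bm y}}
\newcommand{\ff}{{\bm f}}
\newcommand{\gr}{{\bm g}}
\newcommand{\FF}{{\bm F}}
\newcommand{\TT}{{\bm T}}
\newcommand{\DD}{{\bm D}}
\newcommand{\St}{{\bm S}}
\newcommand{\VV}{{\bm V}}
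\newcommand{\Tth}{\TT_{\rm th}}
\newcommand{\yF}{{\sf F}}
\newcommand{\yE}{{\sf E}}
\newcommand{\yL}{{\sf L}}
\newcommand{\yS}{{\sf S}}
\newcommand{\av}[1]{\big\langle #1\big\rangle}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\ddt}{\frac{\rm d}{{\rm d}t}}
\newcommand{\step}[1]{\medskip\noindent{\it #1}.}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\sym}{sym}
\DeclareMathOperator{\tr}{tr}
\allowdisplaybreaks

\begin{document}

\noindent{\LARGE\bf Eulerian thermo-viscoelastic solids\\[.3em] without hyper-viscosity:\\[.3em] existence and non-existence of weak solutions}

\bigskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The Eulerian model of heat-conducting Kelvin--Voigt solids at finite strains is studied for simple materials, i.e.\ with no higher gradients in the stress. Energy-conserving weak solutions are shown to exist for large data and all times in two and three dimensions. The frame-indifferent free energy needs neither convexity nor any growth restriction in the deformation gradient, provided the viscous stress grows fast enough at high strain rates. For energies of polynomial growth, any super-exponential rate suffices. An explicit collapse shows that this is almost necessary. In particular, for the viscous stress $\exp(|\ee|^\beta)\ee$, existence holds for all such energies if $\beta>1$ and fails for some of them if $\beta<1$.

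\medskip
\noindent{\bf Mathematics Subject Classification.} 35Q74, 35Q79, 35D30, 74D10, 74F05, 74H20.

\medskip
\noindent{\bf Keywords.} Kelvin--Voigt viscoelasticity, simple materials, large strains, thermal coupling, propagation of compactness, weak solutions.
\end{abstract}

\section{Introduction}

Whether a {\it Kelvin--Voigt solid} at finite strains admits global weak solutions in more than one space dimension is a long-standing question, cf.\ \cite{Ball}. The main obstacle is frame indifference. It makes realistic stored energies nonconvex, and it forbids viscous stresses that are uniformly monotone in the rate of the deformation gradient $\FF$, cf.\ \cite{Antman}.

In the {\it Lagrangian} description, nonconvex energies were treated in \cite{FD,KLST} with a viscous stress that is not frame indifferent. For frame-indifferent viscosity, there are measure-valued solutions \cite{Demoulini} and local-in-time solutions \cite{LM}. Global weak solutions are known when a second deformation gradient is added to the stored energy \cite{ABFS,Machill,MR}.

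In the {\it Eulerian} description, T.~Roub\'\i\v cek \cite[Theorem~3.2]{Roub} proved existence of energy-conserving weak solutions of the thermally coupled system. His stored energy is an arbitrary frame-indifferent $C^1$-function bounded from below, and his viscous stress is of power-law type with an exponent $q>d$. The stress contains, in addition, the multipolar {\it hyper-viscous} term $-\dv(\nu|\nabla\ee(\vv)|^{p-2}\nabla\ee(\vv))$ with $\nu>0$ and $p>d$, which makes the velocity $\vv$ Lipschitz continuous in space. This kind of term is retained in later work such as \cite{Roub2}, and the case $\nu=0$ is stated as open in \cite[Remark~3.3]{Roub}. Without higher gradients, the Eulerian results known to us need small data, as in \cite{WXY}, or a fluid-like stress relaxation, as in \cite{BLW,Masmoudi}.

This paper treats the case $\nu=0$. Its main results are:
\begin{itemize}
\item[---] {\it Existence} (Theorem~\ref{thm-ex}). Weak solutions exist for free energies of arbitrary growth in $\FF$ and $\FF^{-1}$, provided the viscous stress grows correspondingly fast in the strain rate. The viscous stress may be Newtonian on any prescribed bounded set of strain rates.
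\item[---] {\it Physical consistency}. These solutions conserve energy, have non-negative temperature, and describe a globally invertible deformation. No differentiability of the initial data is needed.
\item[---] {\it Non-existence} (Theorem~\ref{thm-non}). The theorem of \cite{Roub} becomes false if one merely puts $\nu=0$, whatever $q$ is. For energies of polynomial growth, the growth $\exp(s\,l(s))$ of the viscous stress with any $l(s)\to\infty$ is sufficient, while $\exp(s/\ln^2s)$ is not.
\end{itemize}
To our knowledge, Theorem~\ref{thm-ex} is the first large-data existence result for weak solutions of a frame-indifferent simple Kelvin--Voigt solid with a general nonconvex energy in several dimensions, even in the isothermal case. What remains open is described in Remark~\ref{rem-open}.

Several ideas are borrowed. Exponentially growing viscosities were used by Mamontov \cite{Mamontov} to control the density of compressible fluids; see also \cite{FLM}. Time-dependent loss of integrability is familiar from transport by non-Lipschitz fields \cite{BC}. Propagating a defect of compactness from the initial time is the strategy of \cite{FD,Lions,Masmoudi}. Comparing the local energy balances of the approximations and of their limit follows Bresch and Burtea \cite{BB}. The temperature is estimated by the method of \cite{BG}, as in \cite{Roub}, and its convergence is proved as in \cite{FN}.

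The point that seems new is the compactness of $\FF$. The local energy balance bounds the oscillations of the strain rate by those of $\FF$. A localized Korn inequality extends this bound to the whole velocity gradient, whose oscillations in turn drive those of $\FF$. A Lyapunov function handles large strains, and the loop closes along trajectories. Convexity of the energy is never used.

\begin{center}\small
\begin{tabular}{|ll|ll|}\hline
$\vr$, $\vv$ & mass density, velocity & $\psi=\varphi+\gamma$ & referential free energy\\
$\FF$, $\theta$ & deformation gradient, temperature & $\TT$, $\DD$ & conservative and viscous stress\\
$\ee(\vv)$ & strain rate $\sym\nabla\vv$ & $w$ & thermal internal energy\\
$\gr$, $\ff$ & gravity, traction & $\kappa$, $h$ & conductivity, boundary heat flux\\\hline
\end{tabular}\\[.4em]
{\sl Table 1.} Basic notation.
\end{center}

Section~\ref{sec-model} recalls the model, Section~\ref{sec-anal} states and proves both theorems, and Section~\ref{sec-ex} gives examples. Auxiliary lemmas are collected in the Appendix.

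\section{The thermodynamic model of a simple material}\label{sec-model}

We take the model of \cite[Sect.~2]{Roub} with $\nu=0$. Let $\Om\subset\R^d$ be a domain with boundary $\Ga$ and outer normal $\nn$, and let $I=[0,T]$, $Q=I\times\Om$, $\varSigma=I\times\Ga$, $\R^+=[0,\infty)$. The free energy is $\psi(\FF,\theta)=\varphi(\FF)+\gamma(\FF,\theta)$ with $\gamma(\FF,0)=0$. It is frame indifferent, so the first two tensors in
\[
\TT(\FF,\theta)=\frac{\psi'_\FF(\FF,\theta)\FF^\top}{\det\FF},\qquad \Tth(\FF,\theta)=\TT(\FF,\theta)-\TT(\FF,0),\qquad U=\gamma-\theta\gamma'_\theta,\qquad\omega=\frac U{\det\FF}
\]
are symmetric. With a symmetric viscous stress $\DD=\DD(\FF,\theta;\ee(\vv))$ and with $w=\omega(\FF,\theta)$, the system reads
\begin{subequations}\label{sys}\begin{align}
&\partial_t\vr+\dv(\vr\vv)=0,\\
&\partial_t(\vr\vv)+\dv(\vr\vv{\otimes}\vv)=\dv(\TT{+}\DD)+\vr\gr,\\
&\partial_t\FF+(\vv{\cdot}\nabla)\FF=(\nabla\vv)\FF,\\
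&\partial_tw+\dv\big(w\vv-\kappa(\FF,\theta)\nabla\theta\big)=(\DD{+}\Tth){:}\ee(\vv).
\end{align}\end{subequations}
The boundary conditions, with $[\cdot]_{\rm T}$ denoting the tangential part, are
\begin{equation}\label{BC}
\vv{\cdot}\nn=0,\qquad[(\TT{+}\DD)\nn]_{\rm T}+\nu_\flat\vv=\ff,\qquad\kappa\nabla\theta{\cdot}\nn=h(\theta)+\tfrac{\nu_\flat}2|\vv|^2.
\end{equation}
The initial values are $\vr_0=\vr_{\rm R}/\det\FF_0$, $\vv_0$, $\FF_0$, and $\theta_0$.

For a smooth solution of (\ref{sys}c) and a $C^1$-function $b=b(t,\FF)$, we have
\begin{equation}\label{ren}
\partial_t\big(b(t,\FF)\big)+\dv\big(b(t,\FF)\vv\big)=b'_t+b'_\FF{:}(\nabla\vv)\FF+b\dv\vv.
\end{equation}
For $b=\varphi/\det$, the right-hand side is $\TT(\FF,0){:}\ee(\vv)$. Testing (\ref{sys}b) by $\vv$ thus gives formally the {\it mechanical energy balance}
\begin{equation}\label{mech}
\ddt\int_\Om\frac\vr2|\vv|^2+\frac{\varphi(\FF)}{\det\FF}\dd\xx+\int_\Om(\DD{+}\Tth){:}\ee(\vv)\dd\xx=\int_\Om\vr\gr{\cdot}\vv\dd\xx+\int_\Ga(\ff{-}\nu_\flat\vv){\cdot}\vv\dd S.
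\end{equation}
Adding (\ref{sys}d) gives the {\it total energy balance}
\begin{equation}\label{tot}
\ddt\int_\Om\frac\vr2|\vv|^2+\frac{\varphi(\FF)}{\det\FF}+w\dd\xx=\int_\Om\vr\gr{\cdot}\vv\dd\xx+\int_\Ga\ff{\cdot}\vv-\frac{\nu_\flat}2|\vv|^2+h(\theta)\dd S.
\end{equation}
Below we mostly omit the measures in integrals and the target spaces in function spaces.

\section{The analysis -- existence and non-existence}\label{sec-anal}

\subsection{Weak solutions and the main results}

\begin{definition}[Weak solutions]\label{def}
Let $\vr,\FF\in L^2(Q)$, $\vv\in L^2(I;H^1(\Om))$, and $\theta\in L^1(I;W^{1,1}(\Om))$ satisfy $\vr\ge0$, $\det\FF>0$, $\theta\ge0$, $\vv{\cdot}\nn=0$, and $\sqrt\vr\vv\in L^\infty(I;L^2(\Om))$. We call $(\vr,\vv,\FF,\theta)$ a weak solution if all terms below are integrable and
\begin{subequations}\label{weak}\begin{align}
&\int_Q\vr(\partial_t\phi+\vv{\cdot}\nabla\phi)+\int_\Om\vr_0\phi(0)=0,\\
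&\int_Q(\TT{+}\DD-\vr\vv{\otimes}\vv){:}\nabla\zz-\vr\vv{\cdot}\partial_t\zz-\vr\gr{\cdot}\zz=\int_\varSigma(\ff{-}\nu_\flat\vv){\cdot}\zz+\int_\Om\vr_0\vv_0{\cdot}\zz(0),\\
&\int_Q\big(\partial_t\phi+\dv(\phi\vv)\big)\FF+\phi(\nabla\vv)\FF+\int_\Om\phi(0)\FF_0={\bm0},\\
&\int_Qw\partial_t\phi+(w\vv-\kappa\nabla\theta){\cdot}\nabla\phi+\phi(\DD{+}\Tth){:}\ee(\vv)\nonumber\\
&\hspace{8em}+\int_\varSigma\Big(h(\theta)+\frac{\nu_\flat}2|\vv|^2\Big)\phi+\int_\Om\omega(\FF_0,\theta_0)\phi(0)=0
\end{align}\end{subequations}
for all $\phi$ and $\zz$ smooth on $\overline Q$ with $\phi(T)=0$, $\zz(T)={\bm0}$, and $\zz{\cdot}\nn=0$.
\end{definition}

We measure the strain by
\[
\Lambda(\FF)=\tfrac12\ln\big(|\FF|^2+|\FF^{-1}|^2\big)\ge\tfrac12\ln(2d).
\]
Its sublevel sets are compact in $\GL=\{\FF\in\R^{d\times d};\ \det\FF>0\}$. For some $0<a<\frac12+\frac1d$, we assume:
\begin{subequations}\label{ass}\begin{align}
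&\Om\text{ is a smooth bounded domain},\quad d\in\{2,3\},\quad\nu_\flat>0,\\
&\varphi\in C^1(\GL),\quad\gamma,\gamma'_\FF\in C(\GL{\times}\R^+),\quad U\in C^1(\GL{\times}\R^+),\quad U(\cdot,0)=0,\\
&\text{for each compact $K\subset\GL$ there is $C_K$ such that, for $\FF,\FF_*\in K$ and $\theta\ge0$,}\nonumber\\
&\qquad1/C_K\le\omega'_\theta(\FF,\theta)\le C_K,\qquad|\TT(\FF,\theta)|+|U'_\FF(\FF,\theta)|\le C_K(1{+}\theta)^a,\nonumber\\
&\qquad|\TT(\FF,\theta)-\TT(\FF_*,\theta)|\le C_K(1{+}\theta)^a|\FF-\FF_*|,\label{ass-loc}\\
&\kappa\in C(\GL{\times}\R^+)\text{ is bounded},\quad\inf\kappa>0,\\
&h:\varSigma{\times}\R^+\to\R\text{ is a Carath\'eodory function},\quad h(\cdot,0)\ge0,\nonumber\\
&\qquad-h_{\max}-C\theta\le h(\cdot,\theta)\le h_{\max}\ \text{ with }h_{\max}\in L^1(\varSigma),\label{ass-h}\\
&\gr\in L^1(I;L^\infty(\Om)),\quad\ff\in L^2(\varSigma),\quad\ff{\cdot}\nn=0,\\
&\vv_0\in L^2(\Om),\quad0\le\theta_0\in L^1(\Om),\quad\Lambda(\FF_0)\in L^\infty(\Om),\quad\ln\vr_{\rm R}\in L^\infty(\Om).
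\end{align}\end{subequations}
Nothing is assumed about the behaviour of $\psi$ as $\Lambda(\FF)\to\infty$. We just record this behaviour by a continuous increasing function $G$ with $G(s)\ge{\rm e}^s$ such that
\begin{equation}\label{G}
|\varphi|+\omega'_\theta+1/\omega'_\theta\le G(\Lambda(\FF)),\qquad|\TT|+|U'_\FF|\le G(\Lambda(\FF))(1{+}\theta)^a.
\end{equation}
Such a $G$ always exists by \eqref{ass-loc}. We say that $\psi$ has {\it polynomial growth} if one can take $G(s)=C{\rm e}^{Cs}$.

The viscous stress is continuous with $\DD(\FF,\theta;{\bm0})={\bm0}$. Its growth is described by a convex function $M:\R^+\to\R^+$ with conjugate $M^*$. For some $\delta\in(0,\frac12)$, we assume:
\begin{subequations}\label{assD}\begin{align}
&M(0)=0,\quad M(s)\ge s^2,\quad M(s)/s^4\text{ is nondecreasing for large }s,\label{M}\\
&M(|\ee|)+M^*\big(|\DD(\FF,\theta;\ee)|\big)\le C\big(1+\DD(\FF,\theta;\ee){:}\ee\big),\label{D1}\\
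&\text{for each compact $K\subset\GL$, all $\FF_*\in K$, and all $\FF,\theta,\ee,\ee_*$,}\nonumber\\
&\qquad\big(\DD(\FF,\theta;\ee)-\DD(\FF_*,\theta;\ee_*)\big){:}(\ee-\ee_*)\nonumber\\
&\qquad\qquad\ge\delta M(\delta|\ee-\ee_*|)-C_K\big(1+M(|\ee_*|)\big)|\FF-\FF_*|^2,\label{D2}\\
&\sup_{s\ge0}\frac{G(ks)^k}{1+M(s)}<\infty\quad\text{for every }k\ge1.\label{match}
\end{align}\end{subequations}
For $\FF=\FF_*$, condition \eqref{D2} is strong monotonicity; in particular, $\DD{:}\ee\ge0$. For $\psi$ of polynomial growth, \eqref{match} says exactly that $s^{-1}\ln M(s)\to\infty$. Example~\ref{ex-D} shows that \eqref{assD} can be met for every $G$.

\begin{theorem}[Existence of weak solutions]\label{thm-ex}
Let \eqref{ass}--\eqref{assD} hold. Then:
\begin{itemize}
\item[{\rm(i)}] There is a weak solution such that, for all $r<\infty$ and $1\le\mu<(d{+}2)/(d{+}1)$,
\begin{gather*}
\vr,\,1/\vr,\,\FF,\,\FF^{-1}\in L^\infty(I;L^r(\Om)),\qquad\vv\in L^r(I;W^{1,r}(\Om)),\qquad M(|\ee(\vv)|)\in L^1(Q),\\
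0\le\theta\in L^\mu(I;W^{1,\mu}(\Om)),\qquad w\in L^\infty(I;L^1(\Om)).
\end{gather*}
\item[{\rm(ii)}] The balances \eqref{mech} and \eqref{tot}, integrated over $[0,t]$, hold as equalities for a.a.\ $t\in I$.
\item[{\rm(iii)}] There are homeomorphisms $\yy(t,\cdot)$ of $\overline\Om$ with $\yy,\yy^{-1}\in L^\infty(I;W^{1,r}(\Om))$ for all $r<\infty$, such that $\yy(0,\cdot)={\rm id}$, $\partial_t\yy=\vv\circ\yy$, and $\FF\circ\yy=(\nabla\yy)\FF_0$.
\end{itemize}
\end{theorem}

\begin{theorem}[Non-existence for slower growth]\label{thm-non}
Let {\rm(\ref{ass}a)} hold, $T>0$, $\psi=1+\theta(1{-}\ln\theta)$, $\vr_{\rm R}=1$, $\FF_0=\mathbb I$, and $\ff={\bm0}$. Let $\DD=\DD(\ee)$ be a $C^1$-map with $\DD({\bm0})={\bm0}$ and, for some $\delta>0$,
\begin{equation}\label{slow}
\big(\DD(\ee)-\DD(\ee_*)\big){:}(\ee-\ee_*)\ge\delta|\ee-\ee_*|^2,\qquad|\DD'(\ee)|\le C\exp\frac{|\ee|}{\ln^2(2+|\ee|)}.
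\end{equation}
Then there are $\vv_0\in C_c^\infty(\Om)$ and $\gr\in L^\infty(Q)$ for which no weak solution satisfies
\begin{equation}\label{en-ineq}
\int_\Om\frac\vr2|\vv|^2(t)+\int_0^t\!\Big(\int_\Om\DD{:}\ee(\vv)+\int_\Ga\nu_\flat|\vv|^2\Big)\le\int_\Om\frac12|\vv_0|^2+\int_0^t\!\!\int_\Om\vr\gr{\cdot}\vv\quad\text{for a.a.\ }t\in I.
\end{equation}
\end{theorem}

Here $\TT={\bm0}$ and the stored energy equals the conserved mass, so \eqref{en-ineq} is \eqref{mech} weakened to an inequality. Condition \eqref{slow} covers the laws $\DD=(1+|\ee|^{q-2})\ee$ with any $q>d$, which are admissible in \cite{Roub}. It also covers $\DD=\exp(|\ee|^\beta)\ee$ with $0<\beta<1$. For $\beta>1$, the latter law satisfies \eqref{assD} for every $\psi$ of polynomial growth.

\begin{remark}[{\sl Limitations}]\label{rem-open}
Theorem~\ref{thm-ex} does not contain the theorem of \cite{Roub}. Besides the fast growth of $\DD$, it needs local Lipschitz continuity of the stresses in $\FF$, a non-degenerate viscosity at small rates, sublinear growth of $\TT$ in $\theta$, and a lower bound on $h$. It gives neither boundedness nor differentiability of $\FF$, nor uniqueness. The borderline case $\beta=1$ is left open. Theorem~\ref{thm-non} uses an energy that does not resist compression, so it shows that fast growth is necessary only if all energies are admitted. Existence for a power-law viscosity together with a {\it coercive} polynomial energy is not decided here.
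\end{remark}

\subsection{The basic estimate}

Call $H:\R^+\to\R^+$ {\it moderate} if $H(s)\le CG(ks)^k$ for some $C$ and $k$. Powers and exponentials are moderate, and so are sums, products, and rescalings of moderate functions. By \eqref{match}, for every moderate $H$ and every $\eps>0$,
\begin{equation}\label{mod}
H(s)\le\eps M(\eps s)+C_{H,\eps}.
\end{equation}
For every matrix $L$, direct differentiation gives the first of the bounds
\begin{equation}\label{Lam}
|\Lambda'(\FF){:}(L\FF)|\le|\sym L|,\qquad|\FF^{\pm1}|\le{\rm e}^{\Lambda(\FF)},\qquad(\det\FF)^{\pm1}\le{\rm e}^{d\Lambda(\FF)}.
\end{equation}
Given $k\ge2(1{+}T)+d$ and $R\ge-1$, put $\pi(s)=\min\big(1,(s{-}R)^+\big)G(ks)^k$ and
\begin{equation}\label{Psi}
\lambda=\frac{\Lambda(\FF)}{1+t},\qquad\Psi(t,\FF)=\frac1{\det\FF}\int_0^\lambda\pi(s)\dd s,\qquad N(t,\FF)=\frac{\lambda\,\pi(\lambda)}{\det\FF}.
\end{equation}
With the nondecreasing moderate function $H_k(s)=s\,{\rm e}^{2d(1+T)s}G(2ks)^k$, we claim that
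\begin{equation}\label{Lyap}
\Psi'_t+\Psi'_\FF{:}(L\FF)+\Psi\tr L\le-\frac N{2(1{+}T)}+H_k(|\sym L|)\,1_{\{\lambda>R\}}.
\end{equation}
Indeed, by \eqref{Lam} the left-hand side is at most
\[
\frac{\pi(\lambda)\big(|\sym L|-\lambda\big)}{(1{+}t)\det\FF}=-\frac N{2(1{+}t)}+\frac{\pi(\lambda)\big(|\sym L|-\lambda/2\big)}{(1{+}t)\det\FF}.
\]
The last term can be positive only if $R<\lambda<2|\sym L|$, and then it is at most $H_k(|\sym L|)$.

We use \eqref{Lyap} twice. With $R=-1$, it yields the a~priori estimates, because
\begin{equation}\label{Psi-low}
\Psi(t,\FF)\ge c\,G\Big(\frac{k\Lambda(\FF)}{2(1{+}T)}\Big)^{k-d}\qquad\text{if }R=-1,
\end{equation}
so $\Psi$ dominates any given moderate function of $\Lambda(\FF)$ when $k$ is large. With $R$ large, it controls the contribution of large strains to the oscillations of $\FF$.

\subsection{Proof of Theorem~\ref{thm-ex}}

The proof has nine steps. The letters $C$ and $c$ denote positive constants independent of the approximation index $n$.

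\step{Step 1: an approximation with a delayed velocity}
Choose smooth $\vr_{0,n}\to\vr_0$ and $\FF_{0,n}\to\FF_0$ a.e., with $\ln\vr_{0,n}$ and $\Lambda(\FF_{0,n})$ uniformly bounded. For $\FF_0$, approximate by functions constant on small cubes and join their values to $\mathbb I$ within $\GL$ near the faces. Put $\theta_{0,n}=\min(\theta_0,n)$ and $h_n=\max(-n,\min(h,n))$. Let $\eta_n\ge0$ be smooth, supported in $(1/n,2/n)$, with integral $1$, and let $J_\eps$ be the smoothing operator of Lemma~\ref{lem-J}. For large $n$, we consider
\begin{subequations}\label{app}\begin{align}
&\partial_t\vr_n+\dv(\vr_n\uu_n)=0,\qquad\partial_t\FF_n+(\uu_n{\cdot}\nabla)\FF_n=(\nabla\uu_n)\FF_n,\\
&\partial_tw_n+\dv\big(w_n\uu_n-\kappa(\FF_n,\theta_n)\nabla\theta_n\big)=\xi_n+\Tth(\FF_n,\theta_n){:}\ee(\uu_n),\quad w_n=\omega(\FF_n,\theta_n),\\
&\partial_t(\vr_n\vv_n)+\dv(\vr_n\vv_n{\otimes}\uu_n)=\dv\St_n+\vr_n\gr,\qquad\St_n=\TT_n+\DD_n.
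\end{align}\end{subequations}
Here $\ee_n=\ee(\vv_n)$, $\TT_n=\TT(\FF_n,\theta_n)$, $\DD_n=\DD(\FF_n,\theta_n;\ee_n)$, and
\begin{gather*}
\uu_n(t)=\int_\R\eta_n(s)J_{1/n}\vv_n(t{-}s)\dd s,\\
\xi_n(t)=\min(n,\DD_n{:}\ee_n)(t{-}\tfrac1n),\qquad\xi^\flat_n(t)=\tfrac{\nu_\flat}2\min(n,|\vv_n|^2)(t{-}\tfrac1n).
\end{gather*}
All delayed quantities are taken to be zero at negative times. The velocity $\vv_n$ satisfies the mechanical conditions in \eqref{BC}, and the heat flux satisfies $\kappa\nabla\theta_n{\cdot}\nn=h_n(\theta_n)+\xi_n^\flat$. The initial values are $\vr_{0,n}$, $\FF_{0,n}$, $\theta_{0,n}$, and $\vv_0$.

\step{Step 2: solvability of \eqref{app}}
We proceed on successive intervals of length $1/n$. On each of them, $\uu_n$, $\xi_n$, and $\xi_n^\flat$ are already known, and $\uu_n$ is smooth and tangential. Hence (\ref{app}a) has a smooth solution given by characteristics. The product $\vr_n\det\FF_n$ is constant along characteristics, so
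\begin{equation}\label{rhoJ}
c\le\vr_n\det\FF_n\le C.
\end{equation}

Next, let $\Theta(t,\xx,\cdot)$ be the $C^1$-inverse of $\omega(\FF_n(t,\xx),\cdot)$. In the unknown $w$, equation (\ref{app}b) has the form $\partial_tw-\dv(A_1\nabla w+A_2)=A_3$ with
\[
A_1=\kappa\Theta'_w,\qquad A_2=\kappa\Theta'_\xx-w\uu_n,\qquad A_3=\xi_n+\Tth{:}\ee(\uu_n).
\]
We evaluate these coefficients and $h_n$ at $w^+$. They are Carath\'eodory functions, $A_1$ lies between two positive constants, $A_2$ and $A_3$ grow at most linearly, and the boundary flux is bounded. This standard quasilinear parabolic problem has a weak solution in $L^2(H^1)\cap H^1((H^1)^*)$, cf.\ \cite[Chap.~8]{RoubBook}. At $w=0$ we have $A_2={\bm0}$, $A_3\ge0$, and a non-negative boundary flux. Testing by $\min(w,0)$ thus gives $w\ge0$. This defines $w_n$ and $\theta_n\ge0$, both in $L^\infty(L^2)\cap L^2(H^1)$.

Finally, (\ref{app}c) is a monotone problem for $\vv_n$ with smooth $\vr_n>0$ and $\uu_n$, and with $\TT_n\in L^\infty(L^2)$. Take Galerkin approximations $\vv^l$ in subspaces whose union is $C^1$-dense in the smooth tangential fields. Write $\ee^l=\ee(\vv^l)$ and $\DD^l=\DD(\FF_n,\theta_n;\ee^l)$. The test by $\vv^l$ and \eqref{D1} bound $\vv^l$ in $L^\infty(L^2)$, and $M(|\ee^l|)$ and $M^*(|\DD^l|)$ in $L^1$. The weak limits $\vv_n$ and $\overline\DD$ of a subsequence satisfy (\ref{app}c) with $\overline\DD$ in place of $\DD_n$, and $\vv^l(t)\rightharpoonup\vv_n(t)$ in $L^2(\Om)$ for each $t$. Compare the Galerkin energy identity with Lemma~\ref{lem-kin} for the limit. By weak lower semicontinuity, for a.a.\ $t$,
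\[
\limsup_{l\to\infty}\int^t\!\!\int_\Om\DD^l{:}\ee^l\le\int^t\!\!\int_\Om\overline\DD{:}\ee_n.
\]
If $\langle\cdot\rangle$ is the mean with respect to the Young measure of $\ee^l$, with variable $\yE$, this implies
\[
\int^t\!\!\int_\Om\av{\big(\DD(\FF_n,\theta_n;\yE)-\DD(\FF_n,\theta_n;\ee_n)\big){:}(\yE-\ee_n)}\le0.
\]
By \eqref{D2}, the measure is a Dirac mass, so $\overline\DD=\DD_n$. The value of $\vv_n$ at the end of the interval is the initial value for the next one. We obtain a solution on $I$, to which Lemma~\ref{lem-kin} applies.

\step{Step 3: first a~priori estimates}
Put
\[
\mathcal K_n=\int_\Om\frac{\vr_n}2|\vv_n|^2,\qquad\mathcal W_n=\int_\Om w_n,\qquad\mathcal D_n(t)=\int_0^t\!\Big(\int_\Om\DD_n{:}\ee_n+\int_\Ga\frac{\nu_\flat}2|\vv_n|^2\Big).
\]
By \eqref{D1}, Lemma~\ref{lem-J}, and Jensen's inequality in time,
\[
\int_0^t\!\!\int_\Om M(|\ee_n|)+M(c|\ee(\uu_n)|)\le C(1+\mathcal D_n(t)).
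\]
Integrate \eqref{ren} for $\FF_n$, $\uu_n$, and $b=\Psi$ with $R=-1$. By \eqref{Lyap}, \eqref{Psi-low}, and \eqref{mod}, for every moderate $H$ and every $\eps>0$,
\begin{equation}\label{subord}
\sup_{s\le t}\int_\Om H\big(\Lambda(\FF_n(s))\big)+\int_0^t\!\!\int_\Om H(|\ee_n|)+H(|\ee(\uu_n)|)\le\eps\mathcal D_n(t)+C_{H,\eps}.
\end{equation}
By \eqref{G}, $\theta_n\le G(\Lambda(\FF_n))w_n$. Since $a<1$, Young's inequality gives, with a moderate $H$,
\[
|\TT_n||\ee_n|+|\Tth(\FF_n,\theta_n)||\ee(\uu_n)|\le w_n+H(\Lambda(\FF_n))+H(|\ee_n|)+H(|\ee(\uu_n)|).
\]
Lemma~\ref{lem-kin} with $\phi=1$, and (\ref{app}b) tested by $1$, yield
\begin{align*}
\mathcal K_n(t)+\mathcal D_n(t)&\le C+\int_0^t\|\gr\|_{L^\infty}(C+\mathcal K_n)+\int_0^t\!\!\int_\Om|\TT_n||\ee_n|,\\
\mathcal W_n(t)&\le C+\mathcal D_n(t)+\int_0^t\!\!\int_\Om|\Tth(\FF_n,\theta_n)||\ee(\uu_n)|.
\end{align*}
Add half of the second inequality to the first, use \eqref{subord} with a small $\eps$, and apply Gronwall's lemma. For every moderate $H$, we obtain
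\begin{equation}\label{est}
\begin{aligned}
&\operatorname*{ess\,sup}_{t\in I}\int_\Om\vr_n|\vv_n|^2+w_n+H(\Lambda(\FF_n))\le C_H,\\
&\int_Q\DD_n{:}\ee_n+M(|\ee_n|)+M(c|\ee(\uu_n)|)+M^*(|\DD_n|)\le C.
\end{aligned}
\end{equation}
With \eqref{rhoJ} and the inequalities of H\"older and Korn, this has the following consequences, for all $r<\infty$ and $s<1$. The sequences $\vr_n^{\pm1}$ and $\FF_n^{\pm1}$ are bounded in $L^\infty(I;L^r)$. The sequences $\vv_n$ and $\vr_n\vv_n$ are bounded in $L^\infty(I;L^{3/2})$. The sequences $\vv_n$ and $\uu_n$ are bounded in $L^r(I;W^{1,r})$. The sequence $\theta_n^s$ is bounded in $L^\infty(I;L^1)$. Hence $\TT_n$ is bounded in $L^{r_0}(Q)$ for some $r_0>1$, and $M^*(|\St_n|)$ is bounded in $L^1(Q)$.

\step{Step 4: the temperature gradient}
For $\zeta\in(0,1)$, let $\chi(\theta)=1-(1{+}\theta)^{-\zeta}$ and $X(\FF,\theta)=\int_0^\theta\chi(s)U'_\theta(\FF,s)\dd s$, so that $0\le X\le U$. We test (\ref{app}b) by $\chi(\theta_n)$. The chain rule is legitimate since $\FF_n$ is smooth and $w_n\in L^2(H^1)\cap H^1((H^1)^*)$. Using $\chi U'_\FF-X'_\FF=\int_0^\theta\chi'U'_\FF\dd s$, we get
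\begin{align*}
\ddt\int_\Om\frac{X(\FF_n,\theta_n)}{\det\FF_n}&+\int_\Om\kappa\chi'(\theta_n)|\nabla\theta_n|^2=\int_\Om\chi(\theta_n)\big(\xi_n+\Tth{:}\ee(\uu_n)\big)\\
&+\int_\Ga\chi(\theta_n)\big(h_n(\theta_n)+\xi_n^\flat\big)-\int_\Om\Big(\int_0^{\theta_n}\!\chi'(s)U'_\FF(\FF_n,s)\dd s\Big){:}\frac{(\nabla\uu_n)\FF_n}{\det\FF_n}.
\end{align*}
The time integral of the right-hand side is bounded from above by \eqref{G}, \eqref{ass-h}, and Step~3. Thus $(1{+}\theta_n)^{(1-\zeta)/2}$ is bounded in $L^\infty(I;L^2)\cap L^2(I;H^1)\subset L^{2+4/d}(Q)$. As $\zeta$ is arbitrary, H\"older's inequality gives
\begin{equation}\label{est-th}
\|\theta_n\|_{L^\sigma(Q)}+\|w_n\|_{L^\sigma(Q)}\le C_\sigma\ \text{ for }\sigma<1+\frac2d,\qquad\|\nabla\theta_n\|_{L^\mu(Q)}\le C_\mu\ \text{ for }\mu<\frac{d+2}{d+1}.
\end{equation}

\step{Step 5: convergence of the velocity and the temperature}
We pass to subsequences without relabelling. Let $\vr$ and $\vv$ be the weak limits of $\vr_n$ and $\vv_n$, and write $\ee=\ee(\vv)$. By (\ref{app}a), $\vr_n\to\vr$ in $C(I;H^1(\Om)^*)$, so $\vr_n\vv_n\rightharpoonup\vr\vv$. By (\ref{app}c) and the equi-integrability of $\St_n$, also $\vr_n\vv_n\to\vr\vv$ in $C(I;W^{1,4}(\Om)^*)$. Hence $\int_Q\vr_n|\vv_n{-}\vv|^2\to0$, and the bound on $1/\vr_n$ gives $\vv_n\to\vv$ in $L^1(Q)$. By \eqref{Ehr} and Lemma~\ref{lem-J},
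\begin{equation}\label{conv-v}
\vv_n\to\vv\quad\text{and}\quad\uu_n\to\vv\qquad\text{in }L^r(I;C(\overline\Om))\text{ for all }r<\infty.
\end{equation}

Let $(\FF_n,\theta_n,\ee_n,\nabla\uu_n)$ generate a Young measure, cf.\ \cite{BallYM}. We denote its variables by $(\yF,\vartheta,\yE,\yL)$ and the corresponding mean by $\langle\cdot\rangle$. By \eqref{est}, it is a probability measure under which $\yF\in\GL$. Every equi-integrable sequence of continuous functions of the arguments converges weakly to the corresponding mean. For non-negative continuous functions, the mean is a lower bound. In particular, $\langle\yE\rangle=\ee$ and $\langle\yL\rangle=\nabla\vv$.

We use the following case of \cite[Lemma~5.1]{Lions}. Let $p_n\rightharpoonup p$ in $L^\sigma(Q)$ with $\sigma>1$, and let $\partial_tp_n$ be bounded in $L^1(I;H^{-m}(\Om))$ for some $m$. Let $q_n\rightharpoonup q$ be bounded in $L^\infty(Q)\cap L^1(I;W^{1,1})$. Then $p_nq_n\rightharpoonup pq$.

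Take $q_n=\beta(\theta_n)$ with $\beta$ bounded and Lipschitz. The choice $p_n=b(\FF_n)$ with $b\in C^1_c(\GL)$ shows that $\yF$ and $\vartheta$ are independent. The choice $p_n=w_n$ then shows that $\overline\omega(\vartheta)$ and $\beta(\vartheta)$ are uncorrelated, where $\overline\omega(s)=\langle\omega(\yF,s)\rangle$. Both $\overline\omega$ and $\beta(s)=s/(1{+}s)$ are strictly increasing, so $\vartheta$ has a Dirac distribution. With \eqref{est-th} and the interpolated trace inequality, we get
\begin{equation}\label{conv-th}
\theta_n\to\theta\quad\text{in }L^\sigma(Q)\text{ for }\sigma<1+2/d,\quad\text{and in }L^1(\varSigma).
\end{equation}
Put $\yS=\TT(\yF,\theta)+\DD(\yF,\theta;\yE)$. In the limit, we obtain (\ref{weak}a), and (\ref{weak}b) with $\langle\yS\rangle$ in place of $\TT+\DD$. By Jensen's inequality, $M(|\ee|)$ and $M^*(|\langle\yS\rangle|)$ are integrable.

\step{Step 6: three pointwise inequalities}
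Let $\phi=\phi_1(t)\phi_2(\xx)$ be smooth with $\phi_1(T)=0$. By Lemma~\ref{lem-kin},
\begin{align*}
\int_Q\phi\,\St_n{:}\ee_n={}&\int_Q\frac{\vr_n}2|\vv_n|^2(\partial_t\phi+\uu_n{\cdot}\nabla\phi)-\St_n{:}(\vv_n{\otimes}\nabla\phi)+\phi\vr_n\gr{\cdot}\vv_n\\
&+\int_\varSigma\phi(\ff{-}\nu_\flat\vv_n){\cdot}\vv_n+\int_\Om\frac{\vr_{0,n}}2|\vv_0|^2\phi(0),
\end{align*}
and the same lemma applies to the limit. The product $|\St_n||\vv_n|$ is equi-integrable. Indeed, by \eqref{Ehr}, Young's inequality, and \eqref{L4}, for any measurable $B\subset Q$,
\[
\int_B|\St_n||\vv_n|\le\eps\int_Q|\St_n|\,\|\ee_n(t)\|_{L^4}+C_\eps\int_B|\St_n|\le C\eps+C_\eps\int_B|\St_n|.
\]
So all terms on the right-hand side converge, and
\begin{equation}\label{power}
\lim_{n\to\infty}\int_Q\phi\,\St_n{:}\ee_n=\int_Q\phi\,\langle\yS\rangle{:}\ee.
\end{equation}
Since $\TT_n{:}\ee_n$ is equi-integrable and $\DD_n{:}\ee_n\ge0$, taking $\phi\ge0$ gives
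\begin{equation}\label{I}
\av{\yS{:}(\yE-\ee)}\le0\qquad\text{a.e.\ in }Q.
\end{equation}

Next, let $\phi$ be smooth and compactly supported in the interior of $Q$. Korn's inequality $\int|\nabla\zz|^2\le2\int|\ee(\zz)|^2$ holds for $\zz=\phi(\uu_n{-}\vv)$. The terms containing $\nabla\phi$ vanish in the limit by \eqref{conv-v}, so
\begin{equation}\label{II}
\av{|\yL-\nabla\vv|^2}\le2\av{|\sym\yL-\ee|^2}\qquad\text{a.e.\ in }Q.
\end{equation}

Finally, let $f$ be convex, nondecreasing, and moderate. On the support of $\phi$ and for large $n$, $\ee(\uu_n)$ is the convolution of $\ee_n$ with a probability kernel of shrinking support. Jensen's inequality therefore gives $\langle f(|\sym\yL-B|)\rangle\le\langle f(|\yE-B|)\rangle$ a.e.\ for each constant symmetric matrix $B$. Taking rational $B$ and using continuity in $B$, we get
\begin{equation}\label{III}
\av{f(|\sym\yL-\ee|)}\le\av{f(|\yE-\ee|)}\qquad\text{a.e.\ in }Q.
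\end{equation}

\step{Step 7: the deformation gradients do not oscillate}
A dot now denotes the convective derivative along $\vv$ in the sense of Lemma~\ref{lem-DL}. Put $\yL'=\yL-\nabla\vv$. Suppose that $b$ and its first derivatives are bounded by a moderate function of $\Lambda$. The limit in \eqref{ren} then gives
\begin{equation}\label{mean}
\langle b\rangle^{\displaystyle\cdot}=\av{b'_t+b'_\FF{:}(\yL\yF)+b\tr\yL'},\qquad\langle b\rangle(0)=b(0,\FF_0).
\end{equation}
Both $\langle b\rangle$ and its derivative belong to $L^r(Q)$ for all $r<\infty$. Define
\[
\overline\FF=\langle\yF\rangle,\qquad z=\av{|\yF-\overline\FF|^2},\qquad\ell=\av{{\rm e}^{d\Lambda(\yF)}},\qquad\mathfrak d=\av{M(\delta|\yE-\ee|)}.
\]
Use \eqref{mean} for $b=\FF$ and $b=|\FF|^2$, the chain rule, and $\langle\yL'\rangle={\bm0}$. This gives $z(0)=0$ and
\begin{align}
\dot z&=\av{2(\yF-\overline\FF){:}(\yL\yF)+|\yF-\overline\FF|^2\tr\yL'}\nonumber\\
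&\le2|\nabla\vv|z+\av{|\yL'|^2}+C\av{(|\yF|^2+|\overline\FF|^2)|\yF-\overline\FF|^2}.\label{z}
\end{align}
We will prove that $z=0$.

Fix a large integer $j$, and let $Q_j=\{\ell\le j{+}1\}$ and $K=\{\FF;\ {\rm e}^{d\Lambda(\FF)}\le2j{+}2\}$. On $Q_j$, the functions $\overline\FF$ and $\vr$ are bounded, by \eqref{Lam} and \eqref{rhoJ}. Fix $\sigma\in(2a,1{+}2/d)$ with $\sigma>1$, and put $k_0=\max\big(4,2\sigma/(\sigma{-}2a)\big)$. Define $\lambda$, $\Psi$, and $N$ by \eqref{Psi} with $k=k_0+d+2(1{+}T)$, and with $R$ so large that $\Lambda\le R-1$ on $K$ and $\Lambda(\FF_0)\le R$. Then $Y=\langle\Psi\rangle$ satisfies $Y\ge0$ and $Y(0)=0$. In the rest of this step, constants may depend on $j$. By $\alpha$ we denote any function of the form
\[
C\big(1+M(|\ee|)+|\nabla\vv|+\theta^\sigma\big)\in L^1(Q).
\]

We argue at a.e.\ point of $Q_j$. By Chebyshev's inequality, $K$ has probability at least $1/2$. A point $\FF_*\in K$ nearest to $\overline\FF$ therefore satisfies $|\FF_*-\overline\FF|^2\le2z$. Moreover, the set $\{\Lambda>R\}$ has a positive distance from $K$. Hence
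\begin{equation}\label{near}
\av{|\yF-\FF_*|^2}\le3z,\qquad\av{1_{\{\lambda>R\}}}\le Cz.
\end{equation}
We claim that, for every $\eps>0$ and with $\alpha$ depending on $\eps$,
\begin{equation}\label{far}
\av{|\TT(\yF,\theta)-\TT(\FF_*,\theta)|^2+|\yF|^2|\yF-\overline\FF|^2}\le\eps\langle N\rangle+\alpha z.
\end{equation}
On $\{\lambda\le R{+}1\}$, the variable $\yF$ lies in a fixed compact subset of $\GL$. This part of the mean is at most $\alpha z$ by \eqref{ass-loc} and \eqref{near}. On $\{\lambda>R{+}1\}$, we have $N\ge G(\Lambda)^{k-d}$. By \eqref{G} and Young's inequality, the expression under the mean is there at most
\[
CG(\Lambda)^{k_0}+C(1{+}\theta)^\sigma\le\eps N+C_\eps(1{+}\theta)^\sigma.
\]
Together with \eqref{near}, this proves \eqref{far}.

Since $\langle\yE-\ee\rangle={\bm0}$, we may subtract the constant $\TT(\FF_*,\theta)+\DD(\FF_*,\theta;\ee)$ from $\yS$ in \eqref{I}. By \eqref{D2} and \eqref{near},
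\[
\delta\mathfrak d\le\alpha z+\av{|\TT(\yF,\theta)-\TT(\FF_*,\theta)|\,|\yE-\ee|}.
\]
As $\langle|\yE-\ee|^2\rangle\le\mathfrak d/\delta^2$, Young's inequality and \eqref{far} give
\begin{equation}\label{d}
\mathfrak d\le\alpha z+C\eps\langle N\rangle.
\end{equation}
Here and below, $C$ does not depend on $\eps$.

Now apply \eqref{III} to $f(s)=\int_0^sr\big(1+H_k(4r)\big)\dd r$. This function is convex and moderate, and $s^2/2\le f(s)\le CM(\delta s)$ by \eqref{mod} and \eqref{M}. Also, $H_k(2s)\le3f(s)+H_k(2)$, so
\[
H_k(|\sym\yL|)\le3f(|\sym\yL-\ee|)+H_k(2)+H_k(2|\ee|).
\]
With \eqref{II} and \eqref{near}, it follows that
\begin{equation}\label{L}
\av{|\yL'|^2}\le C\mathfrak d,\qquad\av{H_k(|\sym\yL|)1_{\{\lambda>R\}}}\le C\mathfrak d+\alpha z.
\end{equation}
Insert \eqref{far} and \eqref{L} into \eqref{z}, and \eqref{Lyap} and \eqref{L} into \eqref{mean} for $b=\Psi$:
\[
\dot z\le\alpha z+C\mathfrak d+C\eps\langle N\rangle,\qquad\dot Y\le\alpha(z+Y)+C\mathfrak d-\frac{\langle N\rangle}{2(1{+}T)}.
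\]
Add these inequalities, use \eqref{d}, and fix $\eps$ so small that the terms with $\langle N\rangle$ are absorbed. For $Z=z+Y\ge0$, we arrive at
\begin{equation}\label{Z}
\dot Z\le\alpha Z\quad\text{a.e.\ on }Q_j,\qquad Z(0)=0.
\end{equation}

Since $\alpha$ is merely integrable, we conclude by renormalization. Let $\chi\in C^1(\R;[0,1])$ be equal to $1$ on $(-\infty,0]$ and to $0$ on $[1,\infty)$, and let $\tau>0$. Apply Lemma~\ref{lem-DL} to $\vr\,\chi(\ell{-}j)Z/(Z{+}\tau)$, using $\dot\vr=-\vr\dv\vv$. For a.a.\ $t$,
\[
\int_\Om\Big(\vr\,\chi(\ell{-}j)\frac Z{Z+\tau}\Big)(t)\le\|\chi'\|_\infty\int_{\{j<\ell<j+1\}}\vr|\dot\ell|+\int_{Q_j}\vr\alpha\frac{\tau Z}{(Z+\tau)^2}.
\]
The last integral tends to zero as $\tau\to0$ by dominated convergence. Integrating in $t$, we obtain
\[
\int_{\{\ell\le j,\ z>0\}}\vr\le T\|\chi'\|_\infty\int_{\{j<\ell<j+1\}}\vr|\dot\ell|.
\]
The functions $z$, $\ell$, and $\vr\dot\ell\in L^1(Q)$ do not depend on $j$. Letting $j\to\infty$ gives $\vr=0$ a.e.\ on $\{z>0\}$. But $\vr\ge c\langle1/\det\yF\rangle>0$ a.e.\ by \eqref{rhoJ}. Hence $z=0$.

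Thus $\yF$ is a Dirac mass at $\FF:=\overline\FF\in\GL$. On $Q_j$ we then have $\FF\in K$ and $\langle N\rangle=0$, so $\mathfrak d=0$ by \eqref{d}. Consequently,
\begin{equation}\label{strong}
\FF_n\to\FF\quad\text{and}\quad\ee_n\to\ee\qquad\text{in measure on }Q.
\end{equation}

\step{Step 8: the limit passage and the energy balances}
By \eqref{strong}, $\langle\yS\rangle=\TT(\FF,\theta)+\DD(\FF,\theta;\ee)$, which proves (\ref{weak}b). Formula \eqref{mean} with $b=\FF$ is (\ref{weak}c).

Take $\phi_2=1$ in \eqref{power}. It gives $\int_Q\phi_1\DD_n{:}\ee_n\to\int_Q\phi_1\DD{:}\ee$. The integrands $\DD_n{:}\ee_n$ are non-negative and converge in measure. Hence $\DD_n{:}\ee_n$, and with it $\xi_n$, converges to $\DD{:}\ee$ in $L^1((0,t){\times}\Om)$ for every $t<T$. This suffices for (\ref{weak}d), because $\phi(T)=0$ and $\xi_n$ is bounded in $L^1(Q)$. The other terms of the heat equation converge by \eqref{est}, \eqref{est-th}, \eqref{conv-v}, \eqref{conv-th}, \eqref{strong}, and \eqref{ass-h}. The regularity in (i) follows from the estimates and \eqref{rhoJ}.

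The limit in \eqref{ren} with $b=\varphi/\det$ gives
\[
\int_\Om\frac{\varphi(\FF(t))}{\det\FF(t)}=\int_\Om\frac{\varphi(\FF_0)}{\det\FF_0}+\int_0^t\!\!\int_\Om\TT(\FF,0){:}\ee\qquad\text{for a.a.\ }t.
\]
Adding Lemma~\ref{lem-kin} with $\phi=1$ proves \eqref{mech}. Adding (\ref{weak}d) with $\phi=\phi(t)$ proves \eqref{tot}.

\step{Step 9: the deformation}
The flow $\yy_n$ of $\uu_n$ consists of diffeomorphisms of $\overline\Om$ and satisfies $\FF_n\circ\yy_n=(\nabla\yy_n)\FF_{0,n}$. By \eqref{est} and a change of variables, $\yy_n$ and $\yy_n^{-1}$ are bounded in $L^\infty(I;W^{1,r})$ for all $r<\infty$. They are also bounded in $W^{1,r}(Q)$, since $\partial_t\yy_n=\uu_n\circ\yy_n$ and $\partial_t\yy_n^{-1}=-(\nabla\yy_n^{-1})\uu_n$. They thus converge uniformly to mutually inverse maps, and $\partial_t\yy=\vv\circ\yy$ by \eqref{conv-v}. The bound $\|b\circ\yy_n\|_{L^1(Q)}\le C\|b\|_{L^2(Q)}$ holds for all $b$, uniformly in $n$, and so also for $\yy$. Approximating $\FF$ by continuous functions, we get $\FF_n\circ\yy_n\to\FF\circ\yy$ in $L^1(Q)$. This proves (iii).\qed

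\subsection{Proof of Theorem~\ref{thm-non}}

We construct a smooth flow whose density blows up, and we show that every weak solution must follow it.

\step{Step 1: a collapse}
We may assume that the closed ball of radius $r_0$ about the origin lies in $\Om$. Let $A$ solve
\[
A'=c_0(A{+}3)\ln^{3/2}(A{+}3),\qquad A(0)=0.
\]
For large $c_0$, $A(t)\to\infty$ as $t$ tends to some $T_*\le T$. Let $\chi\in C^\infty(\R^+;[0,1])$ be equal to $1$ on $[0,\frac12]$ and to $0$ on $[1,\infty)$. For $t<T_*$, put
\[
r(t)=r_0{\rm e}^{-3A(t)/2},\qquad\VV(t,\xx)=-A'(t)\,\chi\big(|\xx|/r(t)\big)\,\xx.
\]
Let $\bar\vr>0$ be the smooth solution of $\partial_t\bar\vr+\dv(\bar\vr\VV)=0$ with $\bar\vr(0)=1$. Along a trajectory of $\VV$, the quantity $s=|\xx|/r$ satisfies
\[
\frac{{\rm d}s}{{\rm d}A}=s\Big(\frac32-\chi(s)\Big)\ge\frac s2,\qquad\frac{{\rm d}\ln\bar\vr}{{\rm d}A}=d\chi(s)+s\chi'(s).
\]
A particle with $s\le1$ has therefore spent an $A$-interval of length at most $2\ln2$ in $\{\frac12\le s\le1\}$. It has spent the rest of its past in $\{s\le\frac12\}$, where ${\rm d}\ln\bar\vr/{\rm d}A=d$. Hence
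\begin{equation}\label{dens}
\bar\vr(t,\xx)\ge c\,{\rm e}^{dA(t)}\qquad\text{for }|\xx|\le r(t).
\end{equation}
Define $\vv_0=\VV(0)$ and, for $t<T_*$,
\[
{\bm b}=\frac{\dv\DD(\ee(\VV))}{\bar\vr},\qquad\gr=\partial_t\VV+(\VV{\cdot}\nabla)\VV-{\bm b}.
\]
For $t\ge T_*$, put $\gr={\bm0}$. Both fields are supported in $\{|\xx|\le r\}$. We have $|\nabla\VV|\le CA'$ and $|\nabla^2\VV|\le CA'/r$, and $A'/\ln^2A'=o(A)$ as $A\to\infty$. By \eqref{slow}, \eqref{dens}, and $d\ge2$,
\[
|{\bm b}|\le C{\rm e}^{o(A)+3A/2-dA}\le C,\qquad|\partial_t\VV+(\VV{\cdot}\nabla)\VV|\le C\big(A''+(A')^2\big)r\le C.
\]
Thus $\gr\in L^\infty(Q)$, and $(\bar\vr,\VV)$ solves (\ref{sys}a,b) on $[0,T_*)$. On the other hand, \eqref{dens} gives
\begin{equation}\label{blow}
\int_0^{T_*}\!\!\int_\Om\bar\vr^{\,2}\ge c\int_0^\infty\frac{{\rm e}^{dA/2}}{(A{+}3)\ln^{3/2}(A{+}3)}\dd A=\infty.
\end{equation}

\step{Step 2: weak--strong uniqueness}
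Suppose that a weak solution satisfies \eqref{en-ineq}. We use the relative-energy method, cf.\ \cite{FJN}, on $[0,t_0]$ with $t_0<T_*$. Constants may now depend on $t_0$. Put $\zz=\vv-\VV$. Test (\ref{weak}b) by $\VV$ and (\ref{weak}a) by $|\VV|^2/2$, and combine the results with \eqref{en-ineq}. Since $\int_\Om\DD(\ee(\VV)){:}\ee(\zz)=-\int_\Om\bar\vr\,{\bm b}{\cdot}\zz$, we obtain, for a.a.\ $t$,
\begin{align*}
\int_\Om\frac\vr2|\zz|^2(t)+\int_0^t\!\Big(\int_\Om\big(\DD(\ee(\vv))-\DD(\ee(\VV))\big){:}\ee(\zz)+\int_\Ga\nu_\flat|\zz|^2\Big)\qquad\\
\le-\int_0^t\!\!\int_\Om\vr\,(\zz{\cdot}\nabla)\VV{\cdot}\zz+(\vr-\bar\vr)\,{\bm b}{\cdot}\zz.
\end{align*}
By \eqref{slow} and Korn's inequality, the second term on the left is at least $c\int_0^t\|\zz\|_{H^1}^2$. On the right, we use
\[
|\vr-\bar\vr||\zz|\le|\sqrt\vr-\sqrt{\bar\vr}|\,\big(\sqrt\vr\,|\zz|+C|\zz|\big).
\]
Lemma~\ref{lem-DL}, applied to $\sqrt{\vr+\tau}$ with $\tau\to0$, gives $\partial_t\sqrt\vr+\dv(\sqrt\vr\vv)=\frac12\sqrt\vr\dv\vv$. Test this by $\sqrt{\bar\vr}$, and use the conservation of mass and $\int_\Om\dv(\bar\vr\zz)=0$. The result is
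\begin{align*}
\ddt\|\sqrt\vr-\sqrt{\bar\vr}\|_{L^2}^2&=-\int_\Om(\sqrt\vr-\sqrt{\bar\vr})\big(2\zz{\cdot}\nabla\sqrt{\bar\vr}+\sqrt{\bar\vr}\dv\zz\big)\\
&\le C\|\sqrt\vr-\sqrt{\bar\vr}\|_{L^2}\|\zz\|_{H^1}.
\end{align*}
Add the two estimates and apply the inequalities of Young and Gronwall. This gives $\vr=\bar\vr$ on $[0,t_0]$ for every $t_0<T_*$. By \eqref{blow}, this contradicts $\vr\in L^2(Q)$.\qed

\section{Some examples}\label{sec-ex}

\begin{example}[{\sl Viscous stresses}]\label{ex-D}
Let $\DD_0(\FF,\theta;\ee)$ be continuous with $\DD_0(\FF,\theta;{\bm0})={\bm0}$ and $|\DD_0|\le C(1+|\ee|^{q-1})$. Let it be strongly monotone in $\ee$, uniformly in $(\FF,\theta)$. Let it be Lipschitz continuous in $\FF$ on each compact $K$, with constant $C_K(1{+}|\ee|)^q$. A Newtonian stress with bounded, uniformly positive, Lipschitz coefficients depending on $(\FF,\theta)$ is an example. Put
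\[
\DD=\DD_0+m(|\ee|)\ee,\qquad M(s)=s^2+\int_0^sm(r)r\dd r.
\]
Here $m\ge0$ is continuous and nondecreasing, $m(s)/s^3$ is nondecreasing for large $s$, and \eqref{match} holds with $m$ in place of $M$.

Then \eqref{match} holds since $M(s)\ge\frac38s^2m(s/2)$, and \eqref{M} holds since $sM'(s)\ge4M(s)$ for large $s$. For \eqref{D1}, note that $\DD{:}\ee\ge c|\ee|M'(|\ee|)$ and $|\DD|\le C(1+M'(|\ee|))$. It remains to use $M(s)+M^*(M'(s))=sM'(s)$ and \eqref{Delta}. For \eqref{D2}, put $r=|\ee-\ee_*|$. At least half of the segment from $\ee_*$ to $\ee$ lies outside the ball of radius $r/4$ about the origin, so
\[
\big(m(|\ee|)\ee-m(|\ee_*|)\ee_*\big){:}(\ee-\ee_*)\ge\tfrac12r^2m(r/4).
\]
The term $\DD_0$ contributes at least $cr^2-C_K(1{+}|\ee_*|)^{2q}|\FF-\FF_*|^2$ by Young's inequality. Together, these give \eqref{D2}.

For an arbitrary $G$, one may take $m(s)=s^3G(s^2)^s$ for large $s$, and $m=0$ on any prescribed interval $[0,s_0]$. Thus, for {\it every} free energy satisfying \eqref{ass}, weak solutions exist after modifying $\DD_0$ only at strain rates above $s_0$. The modification is frame indifferent. For polynomial growth, $\DD_0=\ee$ and $m(s)=\exp(s^\beta)-1$ with $\beta>1$ are admissible.
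\end{example}

\begin{example}[{\sl Thermally expanding and phase-transforming solids}]
Let $\varphi$ and $\varphi_1$ be frame-indifferent $C^2$-functions on $\GL$, and let
\[
\psi(\FF,\theta)=\varphi(\FF)+c_0\theta(1{-}\ln\theta)+\varsigma(\theta)\varphi_1(\FF)
\]
with $c_0>0$, $\varsigma\in C^2(\R^+)$, and $\varsigma(0)=0$. Then $U'_\theta=c_0-\theta\varsigma''(\theta)\varphi_1(\FF)$. Conditions (\ref{ass}b,c) hold with $a=1/2$ if $\varphi_1\ge0$ and $\varsigma(\theta)=\sqrt{1{+}\theta}-1$; the choice $\varphi_1=1/\det\FF$ describes thermal expansion. They also hold if $\varphi_1$ is bounded, $\varsigma'$ has compact support, and $c_0$ is large. The latter is a shape-memory ansatz of the type considered in \cite[Sect.~4]{Roub}. The growth is polynomial if $\varphi$, $\varphi_1$, and their first derivatives are bounded by a power of $|\FF|+|\FF^{-1}|$. This includes the neo-Hookean, Mooney--Rivlin, and Ogden energies as well as multi-well energies, with or without a blow-up as $\det\FF\to0$.
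\end{example}

\section{Appendix: smoothing, kinetic energy, and transport}

We first collect some consequences of \eqref{M}. For large $s$ we have $M(2s)\ge16M(s)$, and hence
\begin{equation}\label{Delta}
M^*(2s)\le4M^*(s)+C.
\end{equation}
Therefore bounded functions are dense in the Orlicz space $L^{M^*}$, translations are continuous in it, and its dual is $L^M$, cf.\ \cite{KR}. By \eqref{match}, $L^r\subset L^{M^*}$ for all $r>1$. Next,
\begin{equation}\label{L4}
M\big(c\|b\|_{L^4(\Om)}\big)\le C+\int_\Om M(|b|).
\end{equation}
To see this, let $M(s)/s^4$ be nondecreasing for $s\ge s_1$, define $s$ by $M(s)=M(s_1)+\int_\Om M(|b|)$, and split $\Om$ at $|b|=s$ to get $\int_\Om|b|^4\le(1{+}|\Om|)s^4$. Finally, Korn's inequality and the compact embedding $W^{1,4}(\Om)\subset C(\overline\Om)$ give, for all $\eps>0$,
\begin{equation}\label{Ehr}
\|\vv\|_{L^\infty(\Om)}\le\eps\|\ee(\vv)\|_{L^4(\Om)}+C_\eps\|\vv\|_{L^1(\Om)}.
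\end{equation}
Let $\mathscr V=\{\vv\in W^{1,4}(\Om);\ \vv{\cdot}\nn=0\}$.
\providecommand{\mathscr}{\mathcal}

\begin{lemma}[Smoothing of tangential fields]\label{lem-J}
For small $\eps>0$, there are continuous linear maps $J_\eps:\mathcal V\to\mathcal V\cap C^\infty(\overline\Om)$, where $\mathcal V$ is the space just defined, such that, uniformly in $\eps$,
\[
\|J_\eps\vv-\vv\|_{L^\infty}\le C\eps^{1/4}\|\ee(\vv)\|_{L^4},\qquad\int_\Om M\big(c|\ee(J_\eps\vv)|\big)\le C+C\int_\Om M(|\ee(\vv)|).
\]
At distance greater than $\eps^{1/4}$ from $\Ga$, $J_\eps\vv$ is the standard mollification of $\vv$.
\end{lemma}

\begin{proof}
Let $P$ be the $L^2$-projection onto the rigid motions tangent to $\Ga$. By Korn's inequality and compactness, $\|\vv-P\vv\|_{W^{1,4}}\le C\|\ee(\vv)\|_{L^4}$. We put $J_\eps\vv=P\vv+J_\eps(\vv-P\vv)$, which reduces the construction to the case $P\vv={\bm0}$. Note that a radial mollifier reproduces $P\vv$.

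Let $\iota$ be the reflection across $\Ga$ along normals, defined near $\Ga$, and let $\iota^*\zz=(\nabla\iota)^\top(\zz\circ\iota)$. Then $\iota^*\iota^*\zz=\zz$, on $\Ga$ we have $\iota^*\zz=\zz-2(\zz{\cdot}\nn)\nn$, and differentiation gives
\[
|\ee(\iota^*\zz)|\le C\big(|\ee(\zz)|+|\zz|\big)\circ\iota.
\]
Extend $\vv$ by $\iota^*\vv$ outside $\Om$. Since $\vv{\cdot}\nn=0$, the extension $\tilde\vv$ is of class $W^{1,4}\subset C^{1/4}$, and $\iota^*\tilde\vv=\tilde\vv$ near $\Ga$. Let $\zz_\eps$ be its mollification by a radial kernel of radius $\eps$. Let $\chi_\eps$ be a cut-off equal to $1$ on $\Ga$, supported within distance $\eps^{1/4}$ of $\Ga$, with $|\nabla\chi_\eps|\le C\eps^{-1/4}$. The field
\[
J_\eps\vv=\zz_\eps+\tfrac12\chi_\eps(\iota^*\zz_\eps-\zz_\eps)
\]
is smooth and tangential. Both $|\zz_\eps-\tilde\vv|$ and $|\iota^*\zz_\eps-\zz_\eps|$ are at most $C\eps^{1/4}\|\ee(\vv)\|_{L^4}$. This gives the first estimate, and also
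\[
|\ee(J_\eps\vv)|\le C\big(|\ee(\zz_\eps)|+\chi_\eps|\ee(\zz_\eps)|\circ\iota+\|\ee(\vv)\|_{L^4}\big).
\]
The second estimate follows from Jensen's inequality and \eqref{L4}.
\end{proof}

\begin{lemma}[Local balance of kinetic energy]\label{lem-kin}
Let $0\le\vr\in L^\infty(I;L^r)$ and $\uu\in L^r(Q)$ for all $r<\infty$. Let $\vv\in L^4(I;\mathcal V)\cap L^\infty(I;L^{3/2})$ with $M(|\ee(\vv)|)\in L^1(Q)$, and let $\St\in L^{M^*}(Q)$ be symmetric. Suppose that {\rm(\ref{weak}a,b)} hold with $\vr\uu$, $\vr\vv{\otimes}\uu$, and $\St$ in place of the flux $\vr\vv$, of $\vr\vv{\otimes}\vv$, and of $\TT{+}\DD$, where $\vr_0\in L^\infty(\Om)$ and $\vv_0\in L^2(\Om)$. Then, for every $\phi\in C^\infty(\overline\Om)$ and a.a.\ $t$,
\begin{align*}
\int_\Om\frac\vr2|\vv|^2(t)\,\phi=\int_\Om\frac{\vr_0}2|\vv_0|^2\phi&+\int_0^t\!\!\int_\Om\frac\vr2|\vv|^2\uu{\cdot}\nabla\phi-\St{:}\ee(\phi\vv)+\phi\vr\gr{\cdot}\vv\\
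&+\int_0^t\!\!\int_\Ga\phi(\ff{-}\nu_\flat\vv){\cdot}\vv.
\end{align*}
\end{lemma}

\begin{proof}
We may assume that $\phi\ge0$, and we use the weakly continuous representatives of $\vr$ and $\vr\vv$. For a time-independent field $\zz$, put $\mathcal K(t;\zz)=\int_\Om\big(\vr\vv{\cdot}\zz-\frac\vr2|\zz|^2\big)(t)\,\phi$ and, with the data evaluated at time $\tau$,
\begin{align*}
\mathcal L(\tau;\zz)={}&\int_\Om\vr\vv{\otimes}\uu{:}\nabla(\phi\zz)-\frac\vr2\uu{\cdot}\nabla(\phi|\zz|^2)-\St{:}\ee(\phi\zz)+\phi\vr\gr{\cdot}\zz\\
&+\int_\Ga\phi(\ff{-}\nu_\flat\vv){\cdot}\zz.
\end{align*}
The two equations give $\mathcal K(t;\zz)-\mathcal K(s;\zz)=\int_s^t\mathcal L(\tau;\zz)\dd\tau$ for smooth tangential $\zz$. This extends to all $\zz\in\mathcal V$ with $M(|\ee(\zz)|)\in L^1(\Om)$. Indeed, by Lemma~\ref{lem-J}, $J_\eps\zz\to\zz$ uniformly and weakly in $W^{1,4}$, and $\ee(J_\eps\zz)\to\ee(\zz)$ weakly* in $L^M$.

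The function $\mathcal K(t)=\int_\Om\frac\vr2|\vv|^2(t)\phi$ is the maximum of $\mathcal K(t;\cdot)$, attained at $\vv(t)$. So, for a.a.\ $s<t$,
\begin{equation}\label{sandwich}
\int_s^t\mathcal L(\tau;\vv(s))\dd\tau\le\mathcal K(t)-\mathcal K(s)\le\int_s^t\mathcal L(\tau;\vv(t))\dd\tau.
\end{equation}
Put $t=s+\eps$, divide by $\eps$, and integrate against a non-negative test function of $s$. As $\eps\to0$, the time averages of $\vr\vv{\otimes}\uu$ and $\vr\uu$ converge in $L^2(Q)$, those of $\St$ in $L^{M^*}(Q)$, those of $\vr\gr$ in $L^1(I;L^3)$, and those of $\ff-\nu_\flat\vv$ in $L^2(\varSigma)$. Also, $\ee(\phi\vv)\in L^M(Q)$ by \eqref{L4} and \eqref{Ehr}. Hence $\mathcal K'(t)=\mathcal L(t;\vv(t))$ in distributions, which is the asserted identity up to the initial value.

Let $\mathcal K_0=\int_\Om\frac{\vr_0}2|\vv_0|^2\phi$. We have $\mathcal K(0+)\ge\mathcal K(0;\zz)$ for all $\zz\in C_c^\infty(\Om)$, so $\mathcal K(0+)\ge\mathcal K_0$. Conversely, the second inequality in \eqref{sandwich} also holds for $s=0$ with $\mathcal K_0$ in place of $\mathcal K(s)$. By Young's inequality, $|\mathcal L(\tau;\vv(t))|\le\beta(\tau)+\beta(t)$ with some $\beta\in L^1(I)$. Averaging over $t\in(0,\eps)$ gives $\mathcal K(0+)-\mathcal K_0\le\lim_{\eps\to0}2\int_0^\eps\beta=0$.
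\end{proof}

Finally, let $\vv\in L^2(I;H^1(\Om))$ with $\vv{\cdot}\nn=0$. For $\zeta\in L^2(Q;\R^m)$, $\eta\in L^1(Q;\R^m)$, and $\zeta_0\in L^2(\Om;\R^m)$, we write $\dot\zeta=\eta$ and $\zeta(0)=\zeta_0$ if
\[
\int_Q\zeta\big(\partial_t\phi+\dv(\phi\vv)\big)+\eta\phi+\int_\Om\zeta_0\phi(0)=0
\]
for all $\phi$ smooth on $\overline Q$ with $\phi(T)=0$.

\begin{lemma}[Chain rule, DiPerna and Lions \cite{DL}]\label{lem-DL}
If $\dot\zeta=\eta$ and $\zeta(0)=\zeta_0$, then $B(\zeta)^{\displaystyle\cdot}=B'(\zeta)\eta$ and $B(\zeta)(0)=B(\zeta_0)$ for every $B\in C^1(\R^m)$ with a bounded gradient. If $\zeta$, $\eta$, and $\zeta_0$ belong to $L^r$ for all $r<\infty$, then $B'$ may have polynomial growth.
\end{lemma}

\begin{proof}
Extend $\zeta$, $\eta$, and $\zeta_0$ by zero outside $\Om$, and extend $\vv$ to $L^2(I;H^1(\R^d))$. The test functions need not vanish on $\Ga$, so the equation holds in the whole space. Mollify it in $\xx$. The commutator tends to zero in $L^1$ by \cite[Lemma~II.1]{DL}, so the classical chain rule passes to the limit. Polynomial growth is reached by truncating $B$.
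\end{proof}

{\small
\begin{thebibliography}{99}
\bibitem{ABFS} S.~Almi, R.~Badal, M.~Friedrich, S.~Schwarzacher: Thermo-elastodynamics of nonlinearly viscous solids. arXiv:2409.01229.
\bibitem{Antman} S.S.~Antman: Physically unacceptable viscous stresses. {\it Z. Angew. Math. Phys.} {\bf49} (1998), 980--988.
\bibitem{BC} H.~Bahouri, J.-Y.~Chemin: \'Equations de transport relatives \`a des champs de vecteurs non-lipschitziens et m\'ecanique des fluides. {\it Arch. Ration. Mech. Anal.} {\bf127} (1994), 159--181.
\bibitem{BallYM} J.M.~Ball: A version of the fundamental theorem for Young measures. In: {\it PDEs and Continuum Models of Phase Transitions}, Springer, 1989, 207--215.
\bibitem{Ball} J.M.~Ball: Some open problems in elasticity. In: {\it Geometry, Mechanics, and Dynamics}, Springer, 2002, 3--59.
\bibitem{BG} L.~Boccardo, T.~Gallou\"et: Non-linear elliptic and parabolic equations involving measure data. {\it J. Funct. Anal.} {\bf87} (1989), 149--169.
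\bibitem{BB} D.~Bresch, C.~Burtea: Global existence of weak solutions for the anisotropic compressible Stokes system. arXiv:1907.09171.
\bibitem{BLW} M.~Bul\'\i\v cek, T.~Los, J.~Wo\'znicki: On three-dimensional flows of thermo-viscoelastic fluids of Giesekus type. arXiv:2604.27978.
\bibitem{Demoulini} S.~Demoulini: Weak solutions for a class of nonlinear systems of viscoelasticity. {\it Arch. Ration. Mech. Anal.} {\bf155} (2000), 299--334.
\bibitem{DL} R.J.~DiPerna, P.-L.~Lions: Ordinary differential equations, transport theory and Sobolev spaces. {\it Invent. Math.} {\bf98} (1989), 511--547.
\bibitem{FJN} E.~Feireisl, B.J.~Jin, A.~Novotn\'y: Relative entropies, suitable weak solutions, and weak-strong uniqueness for the compressible Navier--Stokes system. {\it J. Math. Fluid Mech.} {\bf14} (2012), 717--730.
\bibitem{FLM} E.~Feireisl, X.~Liao, J.~M\'alek: Global weak solutions to a class of non-Newtonian compressible fluids. {\it Math. Methods Appl. Sci.} {\bf38} (2015), 3482--3494.
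\bibitem{FN} E.~Feireisl, A.~Novotn\'y: {\it Singular Limits in Thermodynamics of Viscous Fluids}. Birkh\"auser, 2009.
\bibitem{FD} G.~Friesecke, G.~Dolzmann: Implicit time discretization and global existence for a quasi-linear evolution equation with nonconvex energy. {\it SIAM J. Math. Anal.} {\bf28} (1997), 363--380.
\bibitem{KLST} K.~Koumatos, C.~Lattanzio, S.~Spirito, A.E.~Tzavaras: Existence and uniqueness for a viscoelastic Kelvin--Voigt model with nonconvex stored energy. arXiv:2012.10344.
\bibitem{KR} M.A.~Krasnosel'ski\u\i, Ya.B.~Ruticki\u\i: {\it Convex Functions and Orlicz Spaces}. Noordhoff, 1961.
\bibitem{LM} M.~Lewicka, P.B.~Mucha: A local existence result for a system of viscoelasticity with physical viscosity. {\it Evol. Equ. Control Theory} {\bf2} (2013), 337--353.
\bibitem{Lions} P.-L.~Lions: {\it Mathematical Topics in Fluid Mechanics, Vol.~2: Compressible Models}. Oxford Univ. Press, 1998.
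\bibitem{Machill} L.~Machill: Nonlinear relations of viscous stress and strain rate in nonlinear viscoelasticity. arXiv:2409.11882.
\bibitem{Mamontov} A.E.~Mamontov: On the global solvability of the multidimensional Navier--Stokes equations of a nonlinearly viscous fluid I, II. {\it Siberian Math. J.} {\bf40} (1999), 351--362 and 541--555.
\bibitem{Masmoudi} N.~Masmoudi: Global existence of weak solutions to macroscopic models of polymeric flows. {\it J. Math. Pures Appl.} {\bf96} (2011), 502--520.
\bibitem{MR} A.~Mielke, T.~Roub\'\i\v cek: Thermoviscoelasticity in Kelvin--Voigt rheology at large strains. {\it Arch. Ration. Mech. Anal.} {\bf238} (2020), 1--45.
\bibitem{RoubBook} T.~Roub\'\i\v cek: {\it Nonlinear Partial Differential Equations with Applications}, 2nd ed. Birkh\"auser, 2013.
\bibitem{Roub} T.~Roub\'\i\v cek: Thermodynamics of viscoelastic solids, its Eulerian formulation, and existence of weak solutions. {\it Z. Angew. Math. Phys.} {\bf75} (2024); first posted on arXiv in March 2022.
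\bibitem{Roub2} T.~Roub\'\i\v cek: Time discretization in visco-elastodynamics at large displacements and strains in the Eulerian frame. arXiv:2407.18799.
\bibitem{WXY} Y.~Wang, Z.~Xin, Y.~Yuan: Global weak solutions of incompressible viscoelastic heat-conducting flows. arXiv:2611.38599.
\end{thebibliography}}

\end{document}
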